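\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{deff}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\LL}{\mathcal L}

\title[Graded regularity of Leavitt path algebras]{Leavitt path algebras are graded regular:\\ a proof by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S88, 16E50, 16W50}
\keywords{Leavitt path algebras, graded von Neumann regular rings, inner inverses}

\begin{document}

\begin{abstract}
Hazrat proved that the Leavitt path algebra of an arbitrary graph over an arbitrary field is graded von Neumann regular. We derive this theorem directly from the defining relations, by one induction whose only outside ingredient is that every matrix over a field has an inner inverse. The argument needs no reduction to special graphs and no structure theory of the zero component. It applies equally to Cohn path algebras and to regular coefficient rings.
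\end{abstract}

\maketitle

\setcounter{section}{1}

An element $x$ of a ring is \emph{regular} if $xyx=x$ for some $y$ in the ring, and such a $y$ is an \emph{inner inverse} of $x$. The rings in which all elements are regular are the von Neumann regular rings~\cite{goodearl}. For a graded ring one may ask this of the homogeneous elements only, and the ring is then called \emph{graded von Neumann regular}, or \emph{graded regular}.

The Leavitt path algebras $\LL(E)$ of~\cite{aap,amp} show how different the two conditions are. Abrams and Rangaswamy~\cite{ar} proved that $\LL(E)$ is regular precisely when the graph $E$ has no cycles, whereas Hazrat~\cite[Theorem~10]{hazrat} proved that $\LL(E)$ is always graded regular. The purpose of this note is to give a short, self-contained proof of Hazrat's theorem (Theorem~\ref{main}).

The original proof starts from the fact that, for a finite graph, the zero component $\LL(E)_0$ is ultramatricial. It reaches the general case through corner skew Laurent polynomial rings, graded Morita equivalence, desingularization and two direct limits. L\"annstr\"om~\cite{lannstrom} showed that a ring is graded regular exactly when it is nearly epsilon-strongly graded and has a regular zero component. Combining this criterion with the structure of $\LL(E)_0$ and a reduction to finite graphs, he extended the theorem to regular coefficient rings. Steinberg and van Wyk~\cite[Theorem~5.3]{svw} recovered the theorem by applying their characterisation of regular ample groupoid algebras to the boundary path groupoid. For Kumjian--Pask algebras, Ara, Hazrat, Li and Sims~\cite{ahls} argued through an ultramatricial smash product. Each of these arguments first proves that an auxiliary ring is regular, and then transfers regularity to the homogeneous elements. We shall need neither step.

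Our proof runs as follows. Sort the monomials $\alpha\beta^*$ of a homogeneous element $x$ into layers, according to the length of $\beta$. A single layer multiplies like a rectangular scalar matrix, so it has an inner inverse (Lemma~\ref{layer}). If $b$ is such an inverse for the lowest layer of $x$, then passing from $x$ to $x-xbx$ removes that layer and creates nothing above the highest one. By induction $x-xbx$ is regular, and therefore so is $x$ (Lemma~\ref{mccoy}).

Both ingredients have a history. Lemma~\ref{mccoy} is known as McCoy's lemma, and Brown and McCoy~\cite{bm} applied it repeatedly, in a similar way, to matrices over a regular ring. Lemma~\ref{layer} is a rectangular form of the familiar fact that the monomials $\alpha\beta^*$ with $|\alpha|=|\beta|=n$ are matrix units. This fact, together with the filtration by length, underlies the description of $\LL(E)_0$ by Ara, Moreno and Pardo~\cite[proof of Theorem~5.3]{amp}. What we add is the observation that these two ingredients already give the whole theorem, in all degrees and for all graphs at once.

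\subsection{Regular elements}

Rings are not assumed to have an identity. The following is the only fact from ring theory that we use.

\begin{lemma}[see~\cite{bm}]\label{mccoy}
Let $x$ and $b$ be elements of a ring. If $x-xbx$ is regular, then so is $x$.
\end{lemma}

\begin{proof}
If $c$ is an inner inverse of $x-xbx$, then
\[
x=xbx+(x-xbx)\,c\,(x-xbx)=x\,(b+c-bxc-cxb+bxcxb)\,x.\qedhere
\]
\end{proof}

\subsection{Leavitt path algebras}

Let $K$ be a field and let $E$ be a directed graph, with vertex set $E^0$, edge set $E^1$, and source and range maps $s,r\colon E^1\to E^0$. No finiteness or countability condition is imposed on $E$.

\begin{deff}\label{lpa}
The \emph{Leavitt path algebra} $\LL(E)$ is the $K$-algebra with generators $v$ ($v\in E^0$) and $e,e^*$ ($e\in E^1$), and the following relations:
\begin{enumerate}
\item $uv=\delta_{u,v}\,v$ for $u,v\in E^0$;
\item $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$ for $e\in E^1$;
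\item $e^*f=\delta_{e,f}\,r(e)$ for $e,f\in E^1$;
\item $v=\sum_{s(e)=v}ee^*$ whenever $s^{-1}(v)$ is finite and nonempty.
\end{enumerate}
\end{deff}

A \emph{path} of length $|\alpha|=n\geq1$ is a word $\alpha=e_1\cdots e_n$ in the edges with $r(e_i)=s(e_{i+1})$ for $i<n$. We put $s(\alpha)=s(e_1)$, $r(\alpha)=r(e_n)$ and $\alpha^*=e_n^*\cdots e_1^*$. A vertex $v$ is a path of length $0$, with $s(v)=r(v)=v^*=v$. For paths $\beta$ and $\gamma$, cancelling one edge at a time by relations (1)--(3) gives
\begin{equation}\label{cancel}\tag{A}
\beta^*\gamma=
\begin{cases}
\mu & \text{if } \gamma=\beta\mu \text{ for a path } \mu,\\
\mu^* & \text{if } \beta=\gamma\mu \text{ for a path } \mu,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
In particular, $\beta^*\gamma=\delta_{\beta,\gamma}\,r(\beta)$ when $|\beta|=|\gamma|$. It also follows that $\LL(E)$ is spanned by the \emph{monomials} $\alpha\beta^*$, where $\alpha$ and $\beta$ are paths. Such a monomial is zero unless $r(\alpha)=r(\beta)$.

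\subsection{Layers of the canonical grading}

The canonical $\mathbb Z$-grading of $\LL(E)$ gives $v$, $e$ and $e^*$ the degrees $0$, $1$ and $-1$, respectively. For $m,n\geq0$, define the \emph{layer}
\[
V_{m,n}=\operatorname{span}_K\{\alpha\beta^* \mid |\alpha|=m,\ |\beta|=n\}.
\]
The component of degree $d$ is then $\LL(E)_d=\sum_{m-n=d}V_{m,n}$. This sum need not be direct, which will not matter. The first two cases of~\eqref{cancel} give
\[
V_{m,n}V_{n+i,q}\subseteq V_{m+i,q}
\qquad\text{and}\qquad
V_{m,n+i}V_{n,q}\subseteq V_{m,q+i}
\]
for all $m,n,q,i\geq0$. By the second rule, $V_{m+i,n+i}V_{n,m}\subseteq V_{m+i,m+i}$. Multiply this on the right by $V_{m+j,n+j}$, using the first rule if $i\leq j$ and the second if $i\geq j$. For all $i,j\geq 0$ we obtain
\begin{equation}\label{max}\tag{B}
V_{m+i,n+i}\;V_{n,m}\;V_{m+j,n+j}\subseteq V_{m+k,n+k},
\qquad\text{where } k=\max(i,j).
\end{equation}

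\begin{lemma}\label{layer}
Every $a\in V_{m,n}$ has an inner inverse in $V_{n,m}$.
\end{lemma}

\begin{proof}
Write $a=\sum_{i,j}a_{ij}\alpha_i\beta_j^*$, where $\alpha_1,\dots,\alpha_p$ are distinct paths of length $m$, $\beta_1,\dots,\beta_q$ are distinct paths of length $n$, and $a_{ij}\in K$ is zero unless $r(\alpha_i)=r(\beta_j)$. By~\eqref{cancel},
\[
a\beta_j=\sum_k a_{kj}\alpha_k
\qquad\text{and}\qquad
\alpha_i^*a=\sum_l a_{il}\beta_l^*.
\]
For the $p\times q$ matrix $M=(a_{ij})$ there is a $q\times p$ matrix $N=(b_{ji})$ with $MNM=M$: take any linear map $K^p\to K^q$ which sends each vector in a basis of the image of $M$ to one of its preimages. Put $b=\sum_{i,j}b_{ji}\beta_j\alpha_i^*\in V_{n,m}$. Then
\[
aba=\sum_{i,j}(a\beta_j)\,b_{ji}\,(\alpha_i^*a)
=\sum_{k,l}(MNM)_{kl}\,\alpha_k\beta_l^*=a.\qedhere
\]
\end{proof}

\subsection{Main Theorem}

It remains to remove the layers one at a time.

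\begin{theorem}[Hazrat]\label{main}
For every graph $E$ and every field $K$, the algebra $\LL(E)$, with its canonical $\mathbb Z$-grading, is graded von Neumann regular.
\end{theorem}

\begin{proof}
Every homogeneous element can be written as
\[
x=x_0+x_1+\dots+x_t,\qquad x_i\in V_{m+i,n+i},
\]
for some $m,n,t\geq0$. We show that every such sum is regular by induction on $t$, for all $m$ and $n$ simultaneously.

By Lemma~\ref{layer} there is $b\in V_{n,m}$ with $x_0bx_0=x_0$. This settles the case $t=0$. If $t\geq1$, then $x_0$ cancels against $x_0bx_0$ in $x-xbx$, and~\eqref{max} gives
\[
x-xbx=\sum_{i=1}^{t}x_i\;-\sum_{\substack{0\leq i,j\leq t\\ (i,j)\neq(0,0)}}x_ibx_j
\ \in\ V_{m+1,n+1}+\dots+V_{m+t,n+t}.
\]
By the induction hypothesis, applied to $(m+1,n+1,t-1)$, the element $x-xbx$ is regular. By Lemma~\ref{mccoy}, so is $x$.
\end{proof}

\subsection{Conclusion}

The same proof gives somewhat more than was stated.

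First, relation (4) of Definition~\ref{lpa} was never used. The theorem therefore also holds if that relation is imposed at only some of the vertices, or at none, that is, for relative Cohn path algebras and Cohn path algebras.

Second, the hypothesis that $K$ is a field served only to solve $MNM=M$, and no two scalars were ever interchanged. Square matrix rings over a unital regular ring are regular~\cite[Theorem~1.7]{goodearl}, so, by padding $M$ with zeros, this equation can be solved over any such ring. Hence $K$ may be any unital regular ring, possibly noncommutative, whose elements commute with the generators. This recovers the ``if'' part of~\cite[Theorem~1.4]{lannstrom}.

Third, we used only two properties of the length of a path: it is additive, and it is a positive integer unless the path is a vertex. So we may give each edge $e$ any positive integer degree, give $e^*$ the opposite degree, and read $|\alpha|$ as the degree of $\alpha$ throughout. Thus $\LL(E)$ is graded regular for each of these gradings too.

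\begin{remark}
One such grading occurs in Step~III of the proof in the May 2013 arXiv version of~\cite{hazrat}, where the edges $e_1,e_2,\dots$ leaving an infinite emitter receive the degrees $1,2,\dots$. The return to the canonical grading there relies on the two gradings having the same homogeneous elements. However, $e_1+e_2$ is homogeneous for the canonical grading only, so that step needs a further argument. The proof above treats each grading directly and makes no comparison between them.
\end{remark}

We end with an example showing where homogeneity enters. If $E$ has one vertex and one loop $e$, then $\LL(E)=K[e,e^{-1}]$, and the inhomogeneous element $x=1+e$ is not regular. Taking $b=1$ still removes its lowest term, but $x-xbx=-e-e^2$ contains a monomial longer than any in $x$, so nothing has been gained. For homogeneous elements, \eqref{max} rules this out.

\begin{thebibliography}{9}

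\bibitem{aap} G. Abrams, G. Aranda Pino, \emph{The Leavitt path algebra of a graph}, J. Algebra \textbf{293} (2005), 319--334.

\bibitem{ar} G. Abrams, K.M. Rangaswamy, \emph{Regularity conditions for arbitrary Leavitt path algebras}, Algebr. Represent. Theory \textbf{13} (2010), 319--334.

\bibitem{ahls} P. Ara, R. Hazrat, H. Li, A. Sims, \emph{Graded Steinberg algebras and their representations}, Algebra Number Theory \textbf{12} (2018), 131--172.

\bibitem{amp} P. Ara, M.A. Moreno, E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem{bm} B. Brown, N.H. McCoy, \emph{The maximal regular ideal of a ring}, Proc. Amer. Math. Soc. \textbf{1} (1950), 165--171.

\bibitem{goodearl} K.R. Goodearl, \emph{Von Neumann regular rings}, 2nd ed., Krieger, Malabar, FL, 1991.

\bibitem{hazrat} R. Hazrat, \emph{Leavitt path algebras are graded von Neumann regular rings}, J. Algebra \textbf{401} (2014), 220--233; arXiv:1305.1430.

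\bibitem{lannstrom} D. L\"annstr\"om, \emph{A characterization of graded von Neumann regular rings with applications to Leavitt path algebras}, J. Algebra \textbf{567} (2021), 91--113; arXiv:1910.10390.

\bibitem{svw} B. Steinberg, D.W. van Wyk, \emph{On von Neumann regularity of ample groupoid algebras}, arXiv:2401.03308.

\end{thebibliography}

\end{document}
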